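\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} (#2).\par\smallskip\noindent}
\newcommand{\fin}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{\bf On the best constant in a parabolic logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
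\maketitle

\begin{abstract}
The parabolic Kozono-Taniuchi inequality of Ibrahim and Monneau bounds the $L^\infty$ norm of a function by its parabolic $BMO$ norm times the logarithm of a Sobolev norm. We determine the best coefficient of this logarithm, on $\R^{n+1}$ and on a box. It is an explicit factor times the inverse of the distance, in parabolic $BMO$, from the logarithm of the parabolic norm to $L^\infty$. The inequality holds with the best coefficient itself, and we evaluate the associated extremal problem up to a bounded error. We also show that the inverse distance is of exact order $\sqrt n$. As an application, we find the best coefficient in the original inequality of Kozono and Taniuchi for Sobolev spaces of integer order.
\end{abstract}

\noindent{\small{\bf AMS subject classifications:} 42B35, 46E35, 26D10.}\\
{\small{\bf Key words:} Logarithmic Sobolev inequalities, parabolic $BMO$ spaces, best constants, dimension-free estimates.}

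\section{Introduction and main results}\label{sec1}

In \cite{IM}, Ibrahim and Monneau carried the inequality of Kozono and Taniuchi \cite{KT} over to the parabolic setting. For $m>\frac{n+2}{4}$ they obtained
\begin{equation}\label{IMineq}
\|u\|_{L^\infty(\R^{n+1})}\le C\Big(1+\|u\|_{BMO_p(\R^{n+1})}\big(1+\log^+\|u\|_{W_2^{2m,m}(\R^{n+1})}\big)\Big),
\end{equation}
with an unspecified constant $C=C(m,n)$, together with a version on $\Omega_T=(0,1)^n\times(0,T)$. When such an estimate is inserted in a Gronwall argument, the coefficient of the logarithm fixes the rate of the resulting double exponential bound. The aim of this paper is to find the best coefficient, and to show that the remainder is then bounded from both sides.

Let us fix the notation. All functions are real valued. For $z=(x,t)\in\R^n\times\R$ and $r>0$ we set
$$\|z\|=\max\{|x_1|,\dots,|x_n|,|t|^{1/2}\},\qquad \delta_rz=(rx,r^2t),\qquad \ell(z)=\log\frac1{\|z\|},\qquad N=n+2 .$$
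A (parabolic) cube of radius $r$ is a set $Q_r(z_0)=\{z;\ \|z-z_0\|<r\}$. We use the same $BMO_p$ norm as \cite{IM}: with $u_Q=\fint_Qu=|Q|^{-1}\int_Qu$,
$$\osc(u,Q)=\fint_Q|u-u_Q|,\qquad \|u\|_{BMO_p(\mathcal O)}=\sup_{Q\subset\mathcal O}\osc(u,Q).$$
This norm is written $\|u\|_*$ when the open set $\mathcal O$ is clear. For a multi-index $\beta$, let $[\beta]=\beta_1+\dots+\beta_n+2\beta_{n+1}$, and
$$\|u\|_{W_q^{2m,m}}=\sum_{[\beta]\le2m}\|D^\beta u\|_{L^q},\qquad |u|_m=\sum_{[\beta]=2m}\|D^\beta u\|_{L^q}.$$
Throughout the paper, $m$ is a positive integer, $1<q<\infty$, and
$$\alpha=2m-\frac Nq>0 .$$
The case $q=2$ is that of \eqref{IMineq}. Finally, if $\G$ is either $\R^{n+1}$ or the orthant $\G^+=(0,\infty)^{n+1}$, we define
\begin{equation}\label{kappa}
\frac1{\kappa(\G)}=\inf_{b\in L^\infty(\G)}\|\ell-b\|_{BMO_p(\G)},\qquad \kappa_n=\kappa(\R^{n+1}),\qquad \kappa_n^+=\kappa(\G^+).
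\end{equation}
These two numbers depend only on $n$, and will be seen to be positive and finite. Our main result is the following.

\begin{theorem}{\bf (Sharp inequality on $\R^{n+1}$)}\label{th1}\\
There is a constant $C=C(m,n,q)$ such that every nonzero $u\in W_q^{2m,m}(\R^{n+1})$ satisfies
\begin{equation}\label{main}
\|u\|_{L^\infty}\le\|u\|_*\left(C+\kappa_n\log^+\left[\Big(\frac{\|u\|_{L^q}}{\|u\|_*}\Big)^{q/N}\Big(\frac{|u|_m}{\|u\|_*}\Big)^{1/\alpha}\right]\right).
\end{equation}
This estimate is exact up to the value of $C$: for all $A,B>0$,
\begin{equation}\label{twosided}
\Big|\sup\big\{\|u\|_{L^\infty};\ \|u\|_*\le1,\ \|u\|_{L^q}\le A,\ |u|_m\le B\big\}-\kappa_n\log^+\big(A^{q/N}B^{1/\alpha}\big)\Big|\le C.
\end{equation}
In particular, given $K\ge0$, the inequality
\begin{equation}\label{KTform}
\|u\|_{L^\infty}\le C'(1+\|u\|_*)+K\|u\|_*\log^+\|u\|_{W_q^{2m,m}}
\end{equation}
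holds with some $C'$ independent of $u$ if and only if $K\ge\kappa_n\big(\frac qN+\frac1\alpha\big)$.
\end{theorem}

Thus the best coefficient of the logarithm in \eqref{IMineq} is
\begin{equation}\label{best2}
\frac{8m\,\kappa_n}{(n+2)(4m-n-2)}.
\end{equation}
On $\Omega_T$ the large scales disappear, and the best coefficient is dictated by the corners. As in \cite{IM}, we write $\|u\|_{\overline{BMO}_p}=\|u\|_*+\|u\|_{L^1}$.

\begin{theorem}{\bf (Sharp inequality on a bounded domain)}\label{th2}\\
Let all norms be taken on $\Omega_T$. There is a constant $C=C(m,n,q,T)$ such that every nonconstant $u\in W_q^{2m,m}(\Omega_T)$ satisfies
\begin{equation}\label{mainb}
\|u\|_{L^\infty}\le C\|u\|_{\overline{BMO}_p}+\frac{\kappa_n^+}{\alpha}\,\|u\|_*\log^+\frac{|u|_m}{\|u\|_*},
\end{equation}
and such that, for all $B>0$,
\begin{equation}\label{twosidedb}
\Big|\sup\big\{\|u\|_{L^\infty};\ \|u\|_*\le1,\ \|u\|_{L^1}\le1,\ |u|_m\le B\big\}-\frac{\kappa_n^+}\alpha\log^+B\Big|\le C.
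\end{equation}
Given $K\ge0$, inequality \eqref{KTform} with $\|u\|_{\overline{BMO}_p}$ in place of $\|u\|_*$ holds on $\Omega_T$ for some $C'$ if and only if $K\ge\kappa_n^+/\alpha$.
\end{theorem}

We do not have a closed formula for the distances \eqref{kappa}. The usual way of comparing means, which is to iterate $|u_Q-u_{Q'}|\le\frac{|Q'|}{2|Q|}\|u\|_*$ along nested cubes, gives \eqref{main} with $e(n+2)/2$ in place of $\kappa_n$. Our third result shows that this is not the right order of magnitude.

\begin{theorem}{\bf (Size of the best constants)}\label{th3}\\
There are absolute constants $c,C>0$ such that
$$c\sqrt n\le\kappa_n\le\kappa_n^+\le C\sqrt n\qquad\mbox{for all } n\ge1.$$
\end{theorem}

For example, if $m\ge\frac{n+2}2$, the coefficient \eqref{best2} is of exact order $n^{-1/2}$. In the elliptic setting with Euclidean balls, the infimum in \eqref{kappa} is attained at $b=0$. This gives the best coefficient in the inequality of \cite{KT} for integer orders (see Theorem \ref{th4}).

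\subsection{Brief review of the literature}

Logarithmic $L^\infty$ estimates go back to Brezis-Gallou\"et \cite{BG}, Brezis-Wainger \cite{BW} and Beale-Kato-Majda \cite{BKM}. The $BMO$ version is due to Kozono and Taniuchi \cite{KT}, and it was extended to Besov spaces in \cite{KOT}. Dao and Nguyen \cite{DN} proved it with a H\"older seminorm and a weighted integral in the logarithm. They compare the means on a small and a large ball, as we shall do, and they observe that the power $1$ of the logarithm cannot be lowered. These works do not identify the constants. In the parabolic case, \cite{I1,I2} state an inequality on $\Omega_T$ with the square root of the logarithm. The lower bound in \eqref{twosidedb} shows that this statement cannot hold.

Best constants are known when $BMO$ is replaced by certain critical Sobolev spaces: see S.~Ibrahim-Majdoub-Masmoudi \cite{IMM}, Morii-Sato-Wadade \cite{MSW} and Majdoub-Saanouni \cite{MS}. There the inequality fails at the limiting coefficient, unless a double logarithm is added. By Theorems \ref{th1} and \ref{th2}, no such correction occurs for $BMO$.

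On an interval, many sharp $BMO$ inequalities are available, often with a logarithm as extremal function (see \cite{Ko,Sl,SVZ}). The distance from a $BMO$ function to $L^\infty$ was determined, up to dimensional factors, by Garnett and Jones \cite{GJ}. The dependence of the John-Nirenberg inequality on the dimension was studied by Wik \cite{Wik} and by Slavin-Zatitskii \cite{SZ}. Our proof of Theorem \ref{th3} takes from \cite{Wik} the bisection of one coordinate at a time, and from Witsenhausen \cite{Wit} the tensorization of maximal correlation. We know of no earlier determination of the best coefficient in a Kozono-Taniuchi inequality, elliptic or parabolic, or of its order in $n$.

\subsection{Organization of the paper}

Section \ref{sec2} contains a sharp comparison of means, the construction of almost extremal functions, and the proof of Theorem \ref{th1}. Theorem \ref{th2} is deduced in Section \ref{sec3}. In Section \ref{sec4} we prove Theorem \ref{th3} and treat the elliptic inequality.

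\section{A sharp parabolic Kozono-Taniuchi inequality on $\R^{n+1}$}\label{sec2}

In view of Section \ref{sec3}, we treat $\G=\R^{n+1}$ and $\G=\G^+$ together, and write $\kappa=\kappa(\G)$. The positive constants $c,C$ depend at most on $m,n,q$.

\subsection{Preliminaries and basic tools}

We set $\G_r=\{z\in\G;\ \|z\|<r\}$, and
$$P_r=Q_r(0)\ \mbox{ if }\ \G=\R^{n+1},\qquad P_r=(0,2r)^n\times(0,2r^2)\ \mbox{ if }\ \G=\G^+.$$
In both cases $P_r=\delta_rP_1$ is a cube of radius $r$, and $\G_r\subset P_r\subset\G$. Dilations and truncations are denoted by
$$S_\sigma u=u\circ\delta_{e^\sigma}\quad(\sigma\in\R),\qquad \Phi_\sigma(s)=\max(-\sigma,\min(s,\sigma))\quad(\sigma\ge0).$$
Note that $\osc(\cdot,Q)$ is a seminorm and that $\osc(S_\sigma u,Q)=\osc(u,\delta_{e^\sigma}Q)$.

\begin{lemma}{\bf (Standard properties of $BMO_p$)}\label{basic}\\
Let $\|f\|_{BMO_p(\mathcal O)}\le1$, and let $Q\subset Q'\subset\mathcal O$ be cubes of radii $r\le r'$. Then
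\begin{gather}
\fint_Q|f-f_{Q'}|\le C\Big(1+\log\frac{r'}r\Big),\label{chain}\\
\fint_Q\exp\big(c|f-f_Q|\big)\le C,\label{JN}\\
\osc(\Phi_\sigma(f),Q)\le\osc(f,Q).\label{trunc}
\end{gather}
\end{lemma}
\pf For \eqref{chain}, join $Q$ to $Q'$ by nested cubes whose radii at most double, as in \cite{IM}. Estimate \eqref{JN} is the John-Nirenberg inequality \cite{JN}, whose proof applies since a parabolic cube splits into $2^N$ cubes of half its radius.

Estimate \eqref{trunc} is also known, but we recall the argument because the constant $1$ matters. Take covariances for the normalized measure on $Q$, and let $\chi$ be the indicator of $\{\Phi_\sigma(f)>(\Phi_\sigma(f))_Q\}$. Both $\chi$ and $f-\Phi_\sigma(f)$ are nondecreasing functions of $f$, so their covariance is nonnegative. Hence
$$\osc(\Phi_\sigma(f),Q)=2\Cov(\chi,\Phi_\sigma(f))\le2\Cov(\chi,f)\le2\fint_Q(f-f_Q)^+=\osc(f,Q).$$
\fin

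\begin{lemma}{\bf (Sobolev embedding, \cite[Chapter II, Lemma 3.3]{LSU})}\label{sob}\\
Let $\mathcal O$ be a product of bounded open intervals. Every $f\in W_q^{2m,m}(\mathcal O)$ is continuous on $\overline{\mathcal O}$, and
$$\|f\|_{L^\infty}+\|f\|_{W_q^{2m,m}}\le C_{\mathcal O}\big(|f|_m+\|f\|_{L^q}\big).$$
\end{lemma}
Summing over a tiling by unit cubes, we get the same estimate on $\R^{n+1}$. Next, apply the lemma to $f-f_Q$ on a unit cube, absorb the $L^q$ norm by means of $\|\cdot\|_{L^q}\le\|\cdot\|_{L^1}^{1/q}\|\cdot\|_{L^\infty}^{1-1/q}$, and rescale. This gives, for a cube $Q$ of radius $r$ and with $|f|_m$ taken on $Q$,
\begin{equation}\label{morrey}
\sup_{\overline Q}|f-f_Q|\le C\big(\osc(f,Q)+r^\alpha|f|_m\big).
\end{equation}

For a cube $Q\subset\G$, let $\rho(Q)=\sup_{z\in Q}\|z\|$. We call $Q$ {\it normalized} if $\rho(Q)=1$. Every cube of $\G$ is the image under $\delta_{\rho(Q)}$ of a normalized one.

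\begin{lemma}{\bf (Normalized cubes)}\label{normal}\\
Let $Q$ be a normalized cube of radius $\eta$. If $\eta\le1/4$, then $0\le\ell\le\min(4\eta,\log2)$ on $Q$. In all cases $\fint_Qe^{\ell/2}\le C$, and
\begin{equation}\label{small}
\fint_Q|h|\le C\|h\|_{L^1(\G_1)}^{1/(N+1)}\qquad\mbox{whenever } |h|\le2\ell\mbox{ on }\G_1.
\end{equation}
\end{lemma}
\pf We have $Q\subset\G_1$ and $\|z\|\ge1-2\eta$ on $Q$, which gives the first claim. If $\eta>1/4$, then $|Q|\ge c$, and $e^{\ell/2}$ is integrable on $\G_1$. So in all cases $\fint_Qe^{\ell/2}\le C$ and $\fint_Q\ell\le C\eta$. Therefore $\fint_Q|h|\le C\min(\eta,\eta^{-N}\|h\|_{L^1(\G_1)})$, which implies \eqref{small}.\fin

\subsection{Sharp mean estimate on parabolic cubes}

Let $\mathcal H$ be the set of all $g\in BMO_p(\G)$ such that
\begin{equation}\label{homog}
S_\sigma g=g-\sigma\quad\mbox{a.e., for every }\sigma\in\R,
\end{equation}
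and let $d=\inf_{g\in\mathcal H}\|g\|_*$. The norm of a function satisfying \eqref{homog} can be computed on normalized cubes alone. Thus $\ell\in\mathcal H$ by Lemma \ref{normal}, and $d<\infty$. Since $g_{P_1}-g_{P_e}=1$ for $g\in\mathcal H$, estimate \eqref{chain} gives $d>0$.

The next proposition says that no function has means growing faster than those of the best element of $\mathcal H$. The proof is a quantitative form of the familiar averaging over the group of dilations.

\begin{proposition}{\bf (Sharp mean estimate)}\label{mean}\\
Let $0<r\le R$ and $\|u\|_{BMO_p(P_{2R})}\le1$. Then
$$|u_{P_R}-u_{P_r}|\le\frac1d\log\frac Rr+C.$$
\end{proposition}
\pf By dilation we may take $r=1$ and $R=e^L$.

\step{1}{Construction of a homogeneous function}
Let $a=u_{P_R}-u_{P_1}$, and define on $P_2$
$$v=\int_0^LS_\sigma u\,d\sigma,\qquad w=S_Lu-u-a.$$
Then
\begin{equation}\label{vw}
\|v\|_{BMO_p(P_2)}\le L,\qquad\|w\|_{BMO_p(P_2)}\le2,\qquad w_{P_1}=0.
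\end{equation}
For $z\in\G\setminus\{0\}$, set
$$H(z)=\int_{\ell(z)}^{L+\ell(z)}S_\sigma u(z)\,d\sigma-a\,\ell(z).$$
The integral equals $\int_0^Lu(\delta_{e^\sigma/\|z\|}z)\,d\sigma$. It is invariant under dilations of $z$, and converges for a.e.\ $z$ by Fubini's theorem. Hence $S_\sigma H=H+a\sigma$. Moreover, for a.e.\ $z\in\G_1$,
\begin{equation}\label{Hv}
H(z)-v(z)=\int_L^{L+\ell(z)}S_\sigma u(z)\,d\sigma-\int_0^{\ell(z)}S_\sigma u(z)\,d\sigma-a\,\ell(z)=\int_0^{\ell(z)}S_\sigma w(z)\,d\sigma.
\end{equation}

\step{2}{Estimate of $H-v$}
Let $Q$ be a normalized cube of radius $\eta$. If $\eta>1/4$, then \eqref{Hv} and \eqref{vw} give
$$\fint_Q|H-v|\le C\int_0^\infty\!\!\int_{\G_{e^{-\sigma}}}|S_\sigma w|\,dz\,d\sigma=C\int_0^\infty e^{-N\sigma}d\sigma\int_{\G_1}|w|\le C.$$
If $\eta\le1/4$, then $\ell\le\sigma_0:=\min(4\eta,\log2)$ on $Q$, and $\delta_{e^\sigma}Q\subset P_2$ for $0\le\sigma\le\sigma_0$. By \eqref{vw} and \eqref{chain} we have $|w_{P_2}|\le C$, and then
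$$\fint_Q|H-v|\le\int_0^{\sigma_0}\Big(\fint_{\delta_{e^\sigma}Q}|w|\Big)d\sigma\le C\eta\Big(1+\log\frac1\eta\Big)\le C.$$

\step{3}{Conclusion}
By Step 2, $\osc(H,Q)\le\osc(v,Q)+C\le L+C$ for every normalized cube. Since $S_\sigma H-H$ is constant, we get $\|H\|_{BMO_p(\G)}\le L+C$. If $a\ne0$, then $-H/a\in\mathcal H$, and so $d|a|\le L+C$.\fin

\begin{lemma}{\bf (Identification of $d$)}\label{ident}\\
We have $d=1/\kappa$, and there is $g\in\mathcal H$ with $\|g\|_*=1/\kappa$ and $g_{P_1}=0$.
\end{lemma}
\pf Take a minimizing sequence in $\mathcal H$ with zero mean on $P_1$. By \eqref{chain} and \eqref{JN} it is bounded in $L^2(P_k)$ for every $k$, so a subsequence converges weakly in all these spaces to some $g$. Relation \eqref{homog} passes to the limit, and $\osc(\cdot,Q)$ is weakly lower semicontinuous. Hence $g\in\mathcal H$, $g_{P_1}=0$ and $\|g\|_*=d$.

If $b\in L^\infty(\G)$, then $(\ell-b)_{P_1}-(\ell-b)_{P_R}=\log R+O(1)$. Letting $R\to\infty$ in Proposition \ref{mean}, we get $\|\ell-b\|_*\ge d$. Thus $1/\kappa\ge d$.

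Conversely, let $g_\sigma=\ell+\Phi_\sigma(g-\ell)$. This function satisfies \eqref{homog}, and $g_\sigma-\ell$ is bounded. It is the projection of $g$ on $[\ell-\sigma,\ell+\sigma]$, while $\Phi_\sigma(g)$ is the projection on $[-\sigma,\sigma]$. So $h_\sigma=g_\sigma-\Phi_\sigma(g)$ satisfies $|h_\sigma|\le\ell$ on $\G_1$, and $h_\sigma\to0$ a.e.\ as $\sigma\to\infty$. Using \eqref{trunc} and \eqref{small} on normalized cubes, and then dominated convergence, we obtain
$$\frac1\kappa\le\|g_\sigma\|_*\le d+C\|h_\sigma\|_{L^1(\G_1)}^{1/(N+1)}\longrightarrow d.$$
\fin

\subsection{Construction of almost extremal functions}

The lower bounds rest on the following result.

\begin{proposition}{\bf (Almost extremal functions)}\label{extremal}\\
For all $0<r\le R$ there is $u\in C^\infty(\overline\G)$ such that, with norms taken on $\G$,
$$\|u\|_*\le1,\qquad\|u\|_{L^q}\le C_0R^{N/q},\qquad|u|_m\le C_0r^{-\alpha},\qquad u(0)\ge\kappa\log\frac Rr-C_0,$$
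where $C_0=C_0(m,n,q)$.
\end{proposition}

We shall cut off the function $\kappa g$ of Lemma \ref{ident} at scale $R$, and regularize it at scale $r$. Each operation may increase the $BMO_p$ norm by a fixed factor, which would destroy the constant. However, the increase is concentrated near a single scale, and the next lemma removes it by averaging over that scale.

\begin{lemma}{\bf (Averaging over scales)}\label{average}\\
Let $M,\gamma>0$ and $\eps=\min(\frac\gamma2,\frac\gamma{4M})$. Let $(F_\tau)_{\tau>0}$ be a measurable family of functions on $\G$, bounded in $L^1(Q)$ for each cube $Q\subset\G$. Assume that for each such cube there is $\tau_Q\in\R$ with
$$\osc(F_\tau,Q)\le\one_{\{\tau\le\tau_Q\}}+Me^{-\gamma|\tau-\tau_Q|}\qquad\mbox{for all }\tau>0.$$
Then $F=\eps\int_0^\infty e^{-\eps\tau}F_\tau\,d\tau$ satisfies $\|F\|_*\le1$.
\end{lemma}
\pf If $\tau_Q<0$, then $\osc(F,Q)\le\eps M/\gamma\le1$. If $\tau_Q\ge0$, then
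$$\osc(F,Q)\le1-e^{-\eps\tau_Q}+\eps Me^{-\eps\tau_Q}\int_\R e^{-(\gamma-\eps)|s|}ds\le1-e^{-\eps\tau_Q}\Big(1-\frac{4\eps M}\gamma\Big)\le1.$$
\fin

\begin{lemma}{\bf (Cut-off without loss)}\label{cutoff}\\
There is a function $U$ on $\G$ such that $\|U\|_*\le1$, $0\le U\le2\kappa\ell^+$, and
\begin{equation}\label{Umean}
\fint_{\G_s}\Big|U-\kappa\log^+\frac1s\Big|\le C\qquad\mbox{for all }s>0.
\end{equation}
\end{lemma}
\pf Let $g$ be given by Lemma \ref{ident}, and let $v=(\min(g,2\ell))^+$.

\step{1}{Oscillation of $v$}
Let $Q$ be a normalized cube and $\sigma\ge0$. By \eqref{homog} we have, on $\G_1$,
\begin{equation}\label{vform}
S_{-\sigma}v-\sigma=\max\big(-\sigma,\min(g,2\ell+\sigma)\big)=\Phi_\sigma(g)+\min\big(2\ell,(g-\sigma)^+\big).
\end{equation}
By \eqref{JN}, the last term has norm at most $Ce^{-c\sigma}$ in $L^1(\G_1)$. So \eqref{trunc} and \eqref{small} give
$$\osc(S_{-\sigma}v,Q)\le\frac1\kappa+Ce^{-c\sigma}.$$
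On the other hand, $0\le S_\sigma v\le2(\ell-\sigma)^+\le4e^{(\ell-\sigma)/2}$, and Lemma \ref{normal} gives
$$\osc(S_\sigma v,Q)\le Ce^{-\sigma/2}.$$
After a dilation, these two estimates show that $F_\tau=\kappa S_\tau v$ satisfies the assumption of Lemma \ref{average} on every cube, with $\tau_Q=-\log\rho(Q)$. Let $U$ be the resulting average. Then $\|U\|_*\le1$ and $0\le U\le2\kappa\ell^+$.

\step{2}{Proof of \eqref{Umean}}
By \eqref{vform}, $|S_{-\sigma}v-\sigma|\le|g|$ on $\G_1$. Hence $\fint_{\G_s}|v-\log^+(1/s)|\le C$ for $s\le1$. The same holds for $s>1$, because $0\le v\le2\ell^+$. Applying this with $e^\tau s$ in place of $s$, we get
$$\fint_{\G_s}\Big|S_\tau v-\log^+\frac1s\Big|\le C+\tau.$$
It remains to integrate against $\kappa\eps e^{-\eps\tau}d\tau$.\fin

We do not know that $g$ is smooth away from the origin. For this reason, a convolution of fixed radius would not give the required bound on $|u|_m$, and we let the radius grow with $\|z\|$. Fix $\theta\in(0,1/2)$ with $2mq(1-\theta)>N$, which is possible since $\alpha>0$. Fix also $\varphi\in C_0^\infty((0,1)^{n+1})$ with $\varphi\ge0$ and $\int\varphi=1$, and let $\varphi_s=s^{-N}\varphi\circ\delta_{1/s}$. With $|x|$ the Euclidean norm, we define
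$$\la z\ra=(1+|x|^4+t^2)^{1/4},\qquad\lambda(z)=\la z\ra^{1-\theta},\qquad j(z,y)=\varphi_{\lambda(z)}(y-z),$$
$$Jf(z)=\int j(z,y)f(y)\,dy\qquad\mbox{for } z\in\overline\G.$$
The function $j(z,\cdot)$ is supported in the cube of radius $\lambda(z)$ with lower corner $z$, and this cube lies in $\G$.

\begin{lemma}{\bf (Regularization with a variable radius)}\label{regul}\\
The operator $J$ is bounded on $L^q(\G)$. If $\|f\|_*\le1$, then $Jf\in C^\infty(\overline\G)$,
\begin{equation}\label{Jder}
|D^\beta Jf|\le C_\beta\lambda^{-[\beta]}\quad\mbox{for }\beta\ne0,\qquad|Jf|_m\le C,
\end{equation}
and for every cube $Q\subset\G$,
\begin{equation}\label{Josc}
\osc(Jf,Q)\le\one_{\{\rho(Q)\ge1\}}+Ce^{-\frac\theta4|\log\rho(Q)|}.
\end{equation}
\end{lemma}
\pf We proceed in four steps.

\step{1}{Estimates on the kernel}
Since $\la z\ra$ is the $l^4$ norm of $(1,|x|,|t|^{1/2})$, we have $\|z\|\le\la z\ra\le C(1+\|z\|)$ and
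\begin{equation}\label{lip}
|\la z\ra-\la y\ra|\le C\|z-y\|.
\end{equation}
If $\|y-z\|\le\max(\lambda(y),\lambda(z))$, it follows that $\la y\ra$ and $\la z\ra$ are comparable, and that $|\log(\lambda(z)/\lambda(y))|\le C\la y\ra^{-\theta}$. Also, as long as $s/s'$ stays in a fixed compact subset of $(0,\infty)$,
\begin{equation}\label{phidiff}
|\varphi_s-\varphi_{s'}|\le C\,|\log(s/s')|\,s^{-N}.
\end{equation}
Therefore
$$|j(z,y)-\varphi_{\lambda(y)}(y-z)|\le C\la y\ra^{-\theta}\lambda(y)^{-N}\one_{\{\|y-z\|\le C\lambda(y)\}}.$$
Integrating in $z$ gives the second of the two relations
\begin{equation}\label{stoch}
\int j(z,y)\,dy=1,\qquad\int j(z,y)\,dz\le1+C\la y\ra^{-\theta}.
\end{equation}
By Jensen's inequality, $J$ is thus bounded on $L^q(\G)$.

\step{2}{Estimates on the derivatives}
We have $|D^\beta\lambda|\le C_\beta\lambda\la z\ra^{-[\beta]}\le C_\beta\lambda^{1-[\beta]}$. The chain rule then gives $|D_z^\beta j(z,y)|\le C_\beta\lambda(z)^{-N-[\beta]}$. For $\beta\ne0$, the function $D_z^\beta j(z,\cdot)$ has integral zero, and is supported in a cube of $\G$ of radius $\lambda(z)$. Subtracting from $f$ its mean on this cube, we get the first estimate in \eqref{Jder}. The second follows, because $\la z\ra^{-2mq(1-\theta)}$ is integrable on $\R^{n+1}$.

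Let now $Q\subset\G$ be a cube of radius $r$, and let $\rho=\rho(Q)\ge r$. The gradient of $Jf$ is bounded, so $\osc(Jf,Q)\le C(\rho+\rho^2)$. This proves \eqref{Josc} when $\rho\le4^{2/\theta}$. From now on we assume $\rho>4^{2/\theta}$.

\step{3}{Cubes with $r<\rho^{1-\theta/2}$}
Here $r\le\rho/4$, so $\la z\ra\ge\rho/2$ on $Q$. Let $s$ be the value of $\lambda$ at the center of $Q$. By \eqref{lip}, $|\log(\lambda(z)/s)|\le Cr/\rho\le C\rho^{-\theta/2}$ for $z\in Q$. The function $(\varphi_{\lambda(z)}-\varphi_s)(\cdot-z)$ has integral zero, and is supported in a cube of $\G$ of radius at most $Cs$. So \eqref{phidiff} gives
$$\Big|Jf(z)-\int\varphi_s(y)f(z+y)\,dy\Big|\le C\rho^{-\theta/2}\qquad\mbox{for }z\in Q.$$
The last integral is an average of translates of $f$, each of which has oscillation at most $1$ on $Q$. Hence $\osc(Jf,Q)\le1+C\rho^{-\theta/2}$.

\step{4}{Cubes with $r\ge\rho^{1-\theta/2}$}
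Let $Q'\subset\G$ be the cube with the same lower corner as $Q$, and with radius $r+\sup_Q\lambda$. It contains the support of $j(z,\cdot)$ for all $z\in Q$. Since $\sup_Q\lambda\le C\rho^{1-\theta}$, we have
$$|Q'|\le(1+C\rho^{-\theta/2})|Q|.$$
As $J$ preserves constants, we may assume $f_{Q'}=0$. Let $\omega(y)=\int_Qj(z,y)\,dz$. By \eqref{stoch}, $\int_{Q'}\omega=|Q|$ and $0\le\omega\le1+C\la y\ra^{-\theta}$. Moreover,
$$\fint_{Q'}\la y\ra^{-\theta}dy\le\fint_{Q'}\|y\|^{-\theta}dy\le Cr^{-\theta}\le C\rho^{-\theta/2},$$
since, for a given radius, the middle integral is largest on the cube centered at $0$. Consequently
$$\int_{Q'}|\omega-1|=2\int_{Q'}(\omega-1)^++|Q'|-|Q|\le C\rho^{-\theta/2}|Q|.$$
The function $\omega$ being bounded, the Cauchy-Schwarz inequality and \eqref{JN} give
$$I:=\frac1{|Q|}\int_{Q'}|f|\,|\omega-1|\le C\rho^{-\theta/4}.$$
Finally,
$$\fint_Q|Jf|\le\frac1{|Q|}\int_{Q'}|f|\,\omega\le\frac{|Q'|}{|Q|}+I,\qquad|(Jf)_Q|=\frac1{|Q|}\Big|\int_{Q'}f\,(\omega-1)\Big|\le I.$$
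Adding these two bounds, we obtain $\osc(Jf,Q)\le1+C\rho^{-\theta/4}$.\fin

\noindent{\bf Proof of Proposition \ref{extremal}.} By dilation we may take $r=1$. With $U$ given by Lemma \ref{cutoff}, set
$$f=U\circ\delta_{1/R},\qquad F_\tau=S_{-\tau}JS_\tau f\quad(\tau>0).$$
We have $\|S_\tau f\|_*\le1$ and $\|f\|_{L^q}\le CR^{N/q}$. By Lemma \ref{regul} and scaling,
$$\|F_\tau\|_{L^q}\le CR^{N/q},\qquad|F_\tau|_m\le Ce^{-\alpha\tau},\qquad|D^\beta F_\tau|\le C_\beta\quad\mbox{for }\beta\ne0.$$
Since $\lambda(0)=1$, we have $F_\tau(0)=\int\varphi\,S_\tau f$. Thus \eqref{Umean} with $s=e^\tau/R$ gives
$$\big|F_\tau(0)-\kappa(\log R-\tau)^+\big|\le C.$$
Finally, $\osc(F_\tau,Q)=\osc(JS_\tau f,\delta_{e^{-\tau}}Q)$. So \eqref{Josc} shows that Lemma \ref{average} applies with $\tau_Q=\log\rho(Q)$, and with $\eps$ independent of $R$. The function $u=\eps\int_0^\infty e^{-\eps\tau}F_\tau\,d\tau$ is smooth on $\overline\G$, and satisfies $\|u\|_*\le1$, $\|u\|_{L^q}\le CR^{N/q}$, $|u|_m\le C$ and $u(0)\ge\kappa\log R-\kappa/\eps-C$.\fin

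\subsection{Proof of Theorem \ref{th1}}

Here $\G=\R^{n+1}$.

\step{1}{Upper bound}
Assume $\|u\|_*\le1$, $\|u\|_{L^q}\le A$ and $|u|_m\le B$. Set $r=B^{-1/\alpha}$ and $R=\max(r,A^{q/N})$. For any $z$, we have $|u(z)-u_{Q_r(z)}|\le C$ by \eqref{morrey}, and $|u_{Q_R(z)}|\le CR^{-N/q}A\le C$ by H\"older's inequality. After a translation, Proposition \ref{mean} and Lemma \ref{ident} give
$$|u(z)|\le\kappa_n\log\frac Rr+C=\kappa_n\log^+\big(A^{q/N}B^{1/\alpha}\big)+C.$$
This is the upper bound in \eqref{twosided}. Applied to $u/\|u\|_*$, it gives \eqref{main}.

\step{2}{Lower bound}
Now define $R$ and $r$ by $C_0R^{N/q}=A$ and $C_0r^{-\alpha}=B$. Then $\log(R/r)$ and $\log(A^{q/N}B^{1/\alpha})$ differ by a constant. If $r\le R$, we use the function of Proposition \ref{extremal}, which lies in $W_q^{2m,m}(\R^{n+1})$ by Lemma \ref{sob}. If $r>R$, we use $u=0$. This proves \eqref{twosided}.

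\step{3}{The best coefficient}
The logarithm in \eqref{main} is at most
$$\Big(\frac qN+\frac1\alpha\Big)\Big(\log^+\|u\|_{W_q^{2m,m}}+\log^+\frac1{\|u\|_*}\Big).$$
Since $s\log^+(1/s)\le1/e$, we get \eqref{KTform} with $K=\kappa_n(\frac qN+\frac1\alpha)$. Conversely, when $A=B$, the functions in \eqref{twosided} satisfy $\|u\|_{W_q^{2m,m}}\le CA$. Letting $A\to\infty$, we see that \eqref{KTform} forces $K\ge\kappa_n(\frac qN+\frac1\alpha)$.\fin

\begin{rem}\rm
For $0<\gamma<1$, estimates \eqref{main} and \eqref{twosided} remain true for continuous $u\in L^q$, if we replace $|u|_m$ by $\sup_{z\ne y}|u(z)-u(y)|/\|z-y\|^\gamma$ and $\alpha$ by $\gamma$. Indeed, the analogue of \eqref{morrey} is immediate. Moreover, for $r=1$ the function of Proposition \ref{extremal} has a bounded gradient and $\|u\|_*\le1$. By \eqref{chain}, it then satisfies $|u(z)-u(y)|\le C\log(1+\|z-y\|)\le C_\gamma\|z-y\|^\gamma$.
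\end{rem}

\section{A sharp parabolic Kozono-Taniuchi inequality on a bounded domain}\label{sec3}

In \cite{IM}, the inequality on $\Omega_T$ is reduced to \eqref{IMineq} by an extension of $u$. An extension changes the $BMO_p$ norm, so we use instead the local character of Proposition \ref{mean}. In this section $\G=\G^+$, and the constants may also depend on $T$.

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.}

\step{1}{Upper bound}
Assume $\|u\|_{BMO_p(\Omega_T)}\le1$ and $|u|_m\le B$, and let $z\in\Omega_T$. The reflections $x_i\mapsto1-x_i$ and $t\mapsto T-t$ preserve all the norms. We may thus assume $z\in(0,1/2]^n\times(0,T/2]$. Set
$$R=\min\Big(\frac18,\frac{\sqrt T}4\Big),\qquad r=\min(R,B^{-1/\alpha}),$$
so that $z+P_{2R}\subset\Omega_T$. The point $z$ is a corner of the cube $z+P_r$, and \eqref{morrey} gives $|u(z)-u_{z+P_r}|\le C$. Clearly $|u_{z+P_R}|\le C\|u\|_{L^1}$. By Proposition \ref{mean} and Lemma \ref{ident},
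$$|u(z)|\le\kappa_n^+\log\frac Rr+C(1+\|u\|_{L^1})\le\frac{\kappa_n^+}\alpha\log^+B+C(1+\|u\|_{L^1}).$$
This gives the upper bound in \eqref{twosidedb}, and \eqref{mainb} by homogeneity. As in Step 3 of the proof of Theorem \ref{th1}, the coefficient $K=\kappa_n^+/\alpha$ is then admissible.

\step{2}{Lower bound}
Let $0<\eps\le1$, and fix $R\le1$ so small that $T^{1-1/q}C_0R^{N/q}\le\eps$. For $r\le R$, restrict to $\Omega_T\subset\G^+$ the function of Proposition \ref{extremal}. It satisfies
$$\|u\|_*\le1,\qquad\|u\|_{L^1}\le\eps,\qquad|u|_m\le C_0r^{-\alpha},\qquad\|u\|_{L^\infty}\ge\kappa_n^+\log\frac Rr-C_0.$$
Taking $\eps=1$ and $C_0r^{-\alpha}=B$, we get the lower bound in \eqref{twosidedb} for large $B$. For bounded $B$ it is trivial.

Finally, $\|u\|_{W_q^{2m,m}}\le Cr^{-\alpha}$ by Lemma \ref{sob}. Letting $r\to0$, we see that any admissible $K$ satisfies $(1+\eps)K\alpha\ge\kappa_n^+$. Since $\eps$ is arbitrary, the proof is complete.\fin

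\section{On the value of the best constants}\label{sec4}

\subsection{Proof of Theorem \ref{th3}}

In this subsection all constants are absolute. The main point is that the $BMO_p$ norm controls, with no loss in the dimension, the variance for a suitable $C^1$ product density. We begin with an $L^1$ estimate.

\begin{lemma}{\bf (Oscillation for sums of uniform variables)}\label{L1}\\
Let $\|f\|_{BMO_p(\G^+)}\le1$. Let $\prod_{i=1}^{n+1}(0,b_i)$ be a parabolic cube, and let $c_i\ge0$. Consider the random vector $X$ with coordinates
$$X_i=c_i+b_i(V_{i1}+V_{i2}+V_{i3}),$$
where the $V_{ik}$ are independent, and $V_{ik}$ is uniform on $(0,l_{ik})$ with $l_{ik}\in\{1,2,4\}$. Then
$$\E|f(X)-\E f(X)|\le C.$$
\end{lemma}
\pf The argument goes from one coordinate to all of them, and then from $L^2$ to $L^1$.

\step{1}{One coordinate}
We drop the index $i$. Write $V_1=D+V$, where $D$ is the integer part of $V_1$. Then $V$ is uniform on $(0,1)$ and independent of $\zeta=D+V_2+V_3$. Let $\xi=\zeta+V$ and $a=l_1+l_2+l_3-1$. The densities $p_\zeta$ and $p_\xi$ are positive exactly on $(0,a)$ and $(0,a+1)$ respectively.

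The conditional expectation $\Pi\phi(y)=\int_y^{y+1}\phi$ is a contraction from $L^2(p_\xi)$ to $L^2(p_\zeta)$, which preserves constants and means. It is compact, since the square of its Hilbert-Schmidt norm is
$$\int_0^{a+1}\frac1{p_\xi(s)}\Big(\int_{s-1}^sp_\zeta(y)\,dy\Big)ds=a+1.$$
Its norm on functions of mean zero is therefore attained, at some $\phi\ne0$. Suppose this norm equals $1$. Then $\phi(\xi)=\Pi\phi(\zeta)$ almost surely, so $\phi$ is a.e.\ constant on $(y,y+1)$ for a.e.\ $y\in(0,a)$. Thus $\phi$ is constant, hence zero, which is a contradiction. There are only $27$ triples $(l_1,l_2,l_3)$, so all these norms are bounded by an absolute constant $\varrho<1$.

\step{2}{Tensorization, after \cite{Wit}}
Let $Y_i=c_i+b_i\zeta_i$. Then $X=Y+Z$, where $Z$ is uniform on the cube $\prod(0,b_i)$ and independent of $Y$. Conditional expectation given $Y$ acts on functions of $X$ as the tensor product of the operators of Step 1. Split each factor into the constants and the functions of mean zero. The tensor product respects the resulting orthogonal decompositions, and has norm at most $\varrho$ on every summand except the constants. Hence $\Var\big(\E[\phi(X)|Y]\big)\le\varrho^2\Var\phi(X)$, that is,
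\begin{equation}\label{gap}
(1-\varrho^2)\Var\phi(X)\le\E\Var\big(\phi(X)\,|\,Y\big).
\end{equation}

\step{3}{Conclusion}
Let $X'=Y+Z'$, where $Z'$ is a copy of $Z$ independent of $(Y,Z)$. Let $X''$ be an independent copy of $X$. For an indicator function $\phi$, inequality \eqref{gap} reads
$$(1-\varrho^2)\,\E|\phi(X)-\phi(X'')|\le\E|\phi(X)-\phi(X')|.$$
Taking $\phi=\one_{\{f>s\}}$ and integrating over $s\in\R$, we obtain the same inequality for $f$. Given $Y$, the points $X$ and $X'$ are independent and uniform in a cube of $\G^+$. So $\E|f(X)-f(X')|\le2$, and
$$\E|f(X)-\E f(X)|\le\E|f(X)-f(X'')|\le\frac2{1-\varrho^2}.$$
\fin

\begin{lemma}{\bf (Dimension-free variance estimate)}\label{L2}\\
Let $X$ be the sum of three independent vectors, each uniform on $P_1=(0,2)^{n+1}$. Then
$$\Var f(X)\le C\|f\|_{BMO_p(\G^+)}^2.$$
\end{lemma}
\pf Assume $\|f\|_*\le1$, and let $F(z_1,z_2,z_3)=f(z_1+z_2+z_3)$ on $P_1\times P_1\times P_1$. Following the idea of \cite{Wik}, we bisect this box in one coordinate at a time. We do so in rounds. In each round, the $3n$ space coordinates are bisected once and the three time coordinates twice.

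Consider a box arising in round $k$. Each of its sides is $1$, $2$ or $4$ times the corresponding side of the cube $P_{2^{-k}}$. By Lemma \ref{L1}, the mean oscillation of $F$ on this box is at most $C$. The same is true on the initial box.

Each box splits into two boxes of equal measure, and the diameters tend to $0$. Coding the successive choices by binary digits thus identifies $P_1\times P_1\times P_1$, with its normalized measure, with $(0,1)$. The boxes become the dyadic intervals, and $F$ becomes a function of dyadic $BMO$ norm at most $C$. The one-dimensional dyadic John-Nirenberg inequality bounds its variance by an absolute constant.\fin

\noindent{\bf Proof of Theorem \ref{th3}.} Restriction to $\G^+$ does not increase the $BMO_p$ norm, so $\kappa_n\le\kappa_n^+$.

\step{1}{Upper bound on $\kappa_n^+$}
We argue as in the proof of the Cram\'er-Rao inequality. The vector $X$ of Lemma \ref{L2} has density $\mathbf p(z)=\prod_ip(z_i)$, where $p\in C^1(\R)$ is positive exactly on $(0,6)$ and vanishes quadratically at $0$ and $6$. Hence $\psi(s)=1+sp'(s)/p(s)$ satisfies $\int\psi p=0$ and $\int\psi^2p<\infty$.

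Let $g$ be given by Lemma \ref{ident} with $\G=\G^+$. By \eqref{homog},
$$\int g(z)\,r^{-N}\mathbf p(\delta_{1/r}z)\,dz=\E g(\delta_rX)=\E g(X)-\log r.$$
We may differentiate at $r=1$, because $\mathbf p$ is $C^1$ with compact support and $g$ is integrable on bounded subsets of $\G^+$. This gives
$$\E\big[g(X)\Psi\big]=1,\qquad\mbox{where}\quad\Psi=\psi(X_1)+\dots+\psi(X_n)+2\psi(X_{n+1}).$$
The terms of $\Psi$ are independent and centered, so $\E\Psi=0$ and $\E\Psi^2=(n+4)\int\psi^2p$. By the Cauchy-Schwarz inequality and Lemma \ref{L2},
$$1\le\Var g(X)\cdot\E\Psi^2\le\frac{Cn}{(\kappa_n^+)^2}.$$

\step{2}{Lower bound on $\kappa_n$}
Since $\kappa_n>0$ for every $n$, we may assume $n\ge5$. Let $h=-\frac12\log(|x|^2+|t|)$. This function satisfies \eqref{homog}, and $h-\ell$ is bounded. So $1/\kappa_n\le\|h\|_*$, and this norm can be computed on cubes $Q$ of radius $1$. These are Euclidean cubes of side $2$, whose Poincar\'e constant is $4/\pi^2$ in every dimension. Hence
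$$\osc(h,Q)^2\le\frac4{\pi^2}\fint_Q|\nabla_{x,t}h|^2\le\frac4{\pi^2}\fint_Q\Big(\frac1{|x|^2}+\frac1{4|x|^4}\Big).$$
For $k=2,4$, the mean of $|x|^{-k}$ on a subset of $\R^n$ of volume $2^n$ is largest for the Euclidean ball centered at $0$. By Stirling's formula, this ball has radius $R_n\ge c\sqrt n$, and the mean equals $\frac n{n-k}R_n^{-k}$. Therefore $\|h\|_*^2\le C/n$.\fin

\subsection{Application to the elliptic Kozono-Taniuchi inequality}

Let $\|f\|_{BMO}$ be the supremum of $\fint_B|f-f_B|$ over all Euclidean balls $B\subset\R^n$.

\begin{theorem}{\bf (Best coefficient in the elliptic inequality)}\label{th4}\\
Let $k$ be a positive integer, $1<q<\infty$, $kq>n$ and $K\ge0$. The inequality
$$\|f\|_{L^\infty}\le C(1+\|f\|_{BMO})+K\|f\|_{BMO}\log^+\|f\|_{W_q^k}$$
holds for all $f\in W_q^k(\R^n)$, with some $C$ independent of $f$, if and only if
$$K\ge\frac{kq^2}{n\,(kq-n)\,\big\|\log|x|\big\|_{BMO}}.$$
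\end{theorem}
\pf The proofs of Section \ref{sec2} apply on $\G=\R^n$ after the following substitutions. Replace $\|z\|$, $\delta_rz$, $N$, $2m$ and $[\beta]$ by $|x|$, $rx$, $n$, $k$ and $|\beta|$, and cubes by balls. Estimates \eqref{chain} and \eqref{JN} and Lemma \ref{sob} become the classical ones on balls. In Lemma \ref{regul}, take $\la x\ra=(1+|x|^2)^{1/2}$, take $\varphi$ supported in the unit ball, and read ``center'' for ``lower corner''. Since $\theta<1/2$, all the integrals used there converge even when $n=1$.

The admissible coefficients are thus exactly the $K\ge\frac1d\big(\frac qn+\frac q{kq-n}\big)$. Here $d$ is the least $BMO$ norm of a function $g$ with $g(rx)=g(x)-\log r$ for all $r>0$. Average such a function over the orthogonal group. This does not increase its norm, since orthogonal maps send balls to balls. If $\bar g$ denotes the average, then $\bar g+\log|x|$ is radial and invariant under dilations, hence constant. Therefore $d=\|\log|x|\|_{BMO}$.\fin

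\end{document}
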